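\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\bh}{\mathbf h}\newcommand{\bx}{\mathbf x}
\newcommand{\bs}{\mathbf s}\newcommand{\bu}{\mathbf u}

\begin{document}
\title{Capacity Scaling of MIMO Broadcast Channels with Finite Rate Feedback and Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with $M$ antennas serves $K$ single-antenna mobiles over fast Rayleigh fading at SNR $P$, and each mobile describes its current channel with $B$ bits. Known schemes reach the full multiplexing gain when $B+\log K$ is about $(M-1)\log P$. This paper shows that the sum capacity, optimized over all quantizers and all codes, is governed by a product instead. For $2\le K\le P$ and $B+\log K\ge\log\log P$, it equals
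\[
\log P+\Theta\big(\min\{\log P,\ (B+\log K)\log K\}\big).
\]
With one feedback bit per mobile, the multiplexing gain is one if $\log K\ll\sqrt{\log P}$ and is $M$ if $\log K\gg\sqrt{\log P}$. The main step is a converse that holds uniformly in the number of mobiles.
\end{abstract}

\section{Introduction}

The multiplexing gain of a multiple antenna downlink is $M$ with perfect channel state information at the transmitter (CSIT), and one without it. Jindal \cite{Jindal} asked how much feedback is needed to close this gap. For zero-forcing to $K=M$ mobiles, the answer is $B=(M-1)\log P$ bits per mobile. Two questions remained: how far a large population of mobiles can lower this requirement, and what the best possible code can do.

The first question has been studied for particular schemes. Random beamforming \cite{SH} needs on the order of $P^{M-1}$ mobiles for the full multiplexing gain \cite{NZH}. Yoo, Jindal and Goldsmith \cite{YJG} combined zero-forcing with user selection and obtained the tradeoff
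\begin{equation}\label{eq-old}
B+\log K\approx(M-1)\log P .
\end{equation}
Related feedback requirements for user selection appear in \cite{BK}.

The second question has been studied for a fixed number of mobiles. Davoodi and Jafar \cite{DJ} proved the conjecture of Lapidoth, Shamai and Wigger \cite{LSW} that CSIT of fixed quality gives a multiplexing gain of one. Rate splitting meets their bound in the partial CSIT model with $K\le M$ \cite{PC}, and when only $M$ mobiles supply CSIT \cite{PJC}. That bound, however, adds one term for each mobile. It becomes vacuous once $K$ is comparable to $\log P$, far below the population sizes in (\ref{eq-old}).

In this paper we treat both questions together, and determine the order of the capacity gain from feedback jointly in $B$, $K$ and $P$. The relevant quantity is
\[
S\triangleq(B+\log K)\log K .
\]
The main results are the following.
\begin{itemize}
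\item For all quantizers and codes, the sum rate is at most $\log P+O(S+\log K\log\log P)$.
\item A layered scheme achieves $\log P+\Omega(\min\{\log P,S\})-O(1)$. Hence the multiplexing gain is one if and only if $S=o(\log P)$.
\item If $K\to\infty$ and $S/\log P\to\infty$, the multiplexing gain is $M$. One bit per mobile therefore suffices with a population that is smaller than every power of $P$.
\item If $K\to\infty$ and $\log K=o(\sqrt{\log P})$, the multiplexing gain falls short of $M$ by the limit of $K^{-B/((M-1)\log P)}$, up to a factor that depends only on $M$.
\end{itemize}

The difficulty in the converse is that a typical mobile receives far less than one bit per channel use. No argument that loses a constant per mobile can succeed. We work directly with the decoders, and expand the probability of correct decoding over noise levels. A large term of this expansion yields a short description of part of the codeword. A theorem on committee selection then shows that $O(\log K)$ rounds of such descriptions reveal all $K$ messages.

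Section \ref{sec-model} gives the model and Section \ref{sec-back} collects known results. The scheme is described in Section \ref{sec-scheme}, and the bounds are proved in Section \ref{sec-analysis}. Section \ref{sec-compare} compares them with earlier techniques, and Section \ref{sec-conc} discusses what remains open.

\section{System Model}\label{sec-model}

The transmitter has $M\ge2$ antennas and there are $K\ge2$ mobiles. In slot $t=1,\ldots,N$, mobile $k$ receives
\[
y_{k,t}=\bh_{k,t}^\dagger\bx_t+z_{k,t}.
\]
The channels $\bh_{k,t}\sim\mathcal{CN}(0,\mathbf I_M)$ and noises $z_{k,t}\sim\mathcal{CN}(0,1)$ are all independent. A fading block thus lasts one channel use. The power constraint is $E\sum_t\|\bx_t\|^2\le NP$.

Each mobile knows its own channel. At the start of slot $t$, mobile $k$ announces an index in $\{0,\ldots,2^B-1\}$ that is a function of $\bh_{k,t}$, where $B\ge1$ is an integer. The quantizer is arbitrary. It may use direction and magnitude, and may depend on $k$, $t$, $P$ and on randomness shared by all terminals. The indices are known to the transmitter and to all mobiles, which is weaker than the full receiver channel knowledge assumed in \cite{DJ}.

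Each mobile has an independent uniform message $w_k$. The input $\bx_t$ is any function of the messages, the shared randomness and the indices announced so far. The sum capacity $C(P)=C(P,B,K)$ is the supremum, over quantizers and codes, of the sum rates at which the probability that some mobile errs tends to zero as $N\to\infty$.

Notation: $\log$ is to base 2 and $\ln$ is natural. Unless stated otherwise, the positive constants $c,c_0,c_1,c_2$ and those implied by $O$, $\Omega$, $\Theta$ depend only on $M$. The value of $c$ may change between occurrences. We write $[q]=\{1,\ldots,q\}$ and $x_+=\max\{x,0\}$.

\section{Background}\label{sec-back}

\subsection{Perfect CSIT and Zero-Forcing}

With perfect CSIT and power $p$, uplink--downlink duality \cite{VJG} bounds the sum rate of a slot by $M\log(1+p\max_k\|\bh_k\|^2)$. Since $E\max_k\|\bh_k\|^2=O(\log K)$, Jensen's inequality gives, for $P\ge1$,
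\begin{equation}\label{eq-perfect}
C(P)\le M\log P+O(\log\log 2K).
\end{equation}
Zero-forcing with two antennas and two mobiles loses at most $\log(1+P2^{-B})$ per mobile relative to perfect CSIT \cite[Theorem 1]{Jindal}. Hence
\begin{equation}\label{eq-zf}
C(P)\ge2\log P-O(1)\qquad\text{for }1\le P\le2^B.
\end{equation}

\subsection{Rate Splitting}

Surplus power can be spent on a codeword that every mobile decodes and cancels (see, e.g., \cite{HWC}).
\begin{lemma}\label{lem-rs}
If $1\le P'\le P$, then $C(P)\ge C(P')+\log(P/P')-O(1)$.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app-rs}.\end{IEEEproof}

\subsection{Stable Committees}

Suppose that $N$ voters each rank all subsets of a finite set of candidates, with ties allowed, and weakly prefer a set to each of its subsets. Jiang, Munagala and Wang \cite[Theorem 1]{JMW} proved that for every $k$ there is a committee of size at most $k$ such that each nonempty set of $k'$ candidates is strictly preferred to it by fewer than $32Nk'/k$ voters. We need one special case.
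\begin{lemma}\label{lem-comm}
Let $\mathcal F$ be a finite nonempty family of vectors in $\mathbb R^N$ and let $r\ge1$ be an integer. There is a subfamily of at most $32r$ vectors, with coordinatewise minimum $\mu$, such that each $m\in\mathcal F$ has $m_t<\mu_t$ for fewer than $N/r$ values of $t$.
\end{lemma}
\begin{IEEEproof}
Let voter $t$ prefer subfamilies with a smaller minimum in coordinate $t$, and take $k=32r$ and $k'=1$.
\end{IEEEproof}

\section{Layered Transmission with Finite Rate Feedback}\label{sec-scheme}

The transmitter superposes $J$ layers, each $L$ bits deep, so that $P=2^{JL}$. Each layer carries $M$ symbols, and channel directions need only be accurate enough for one layer. Slots with matching feedback are grouped as in ergodic interference alignment \cite{NGJV}. Sums of their symbols are multicast afterwards, as in \cite{KC} and in the spirit of \cite{MAT}. Codebooks made of orthonormal bases appear in \cite{HAH}.

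As an illustration, take $M=2$, one layer, and $b$ slots, where slot $k$ carries a vector $\bs_k$ for mobile $k$. Suppose that mobile $k$ has some direction $\bu$ in all slots but its own, and an orthogonal direction in its own. If $\bs_1+\cdots+\bs_b$ is multicast, the mobile can compute $\bu^\dagger\bs_k$ from the other slots. It then has two equations for $\bs_k$, so one sum has served $b$ mobiles. Each further layer multiplies the number of participating mobiles by a constant. This allows order $\log K$ layers, each of depth of order $B+\log K$.

For the general scheme, fix an integer $b\ge2$ and put
\[
q=1+(M-1)(b-1),\qquad D=bq^J,\qquad G=4D^2,\qquad\sigma=2^{-L/2}.
\]

\emph{Patterns.} Form $q^J$ disjoint groups of $\lfloor K/q^J\rfloor$ mobiles, labelled by $\nu\in[q]^J$. Let $\mathcal A$ be the set of maps $[q]\to\{0,\ldots,M-1\}$ that take the value $0$ once and every other value $b-1$ times. The slots cycle through the patterns $a=(a_1,\ldots,a_J)\in\mathcal A^J$. Under pattern $a$, group $\nu$ has the beam index
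\[
\iota(\nu,a)=\sum_{j=1}^Ja_j(\nu_j)\bmod M .
\]
The unique group with $a_j(\nu_j)=0$ for all $j$ owns the slot.

\emph{Feedback.} In each slot, each mobile has $2^B-1$ fresh independent Haar-distributed unitary matrices, with columns numbered $0,\ldots,M-1$. It reports the first matrix whose column $\iota(\nu,a)$ makes an angle of sine at most $\sigma$ with its channel. It reports $0$ if there is none. In each group, the first mobile with a nonzero report is selected. A slot is usable if every group has a selected mobile.

\emph{Frames.} Partition the unitary group into finitely many cells of diameter at most $\sigma$ in operator norm, and fix a representative of each. The state of a usable slot lists, for each group, the selected mobile and the cell of its reported matrix. The law of the reports does not depend on the pattern. Given the reports, the reported matrices are independent and Haar distributed, by rotational invariance. So the law of the state does not depend on the pattern either.

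The $i$th occurrences of a given state under the different patterns form a frame, whose slots we index by $a\in\mathcal A^J$. By the law of large numbers, all but $o(N)$ usable slots lie in complete frames. Throughout a frame, group $\nu$ has one selected mobile and one representative basis $\bu_0,\ldots,\bu_{M-1}$. Up to a phase, the normalized channel of this mobile in slot $a$ is within $\sqrt2\sigma+\sigma\le3\sigma$ of $\bu_{\iota(\nu,a)}$.

\emph{Transmission.} Let $\mathcal Q$ be the set of Gaussian integer vectors in $\mathbb C^M$ of norm at most $1/(\sigma G^2)$. In a usable slot the transmitter sends
\[
\bx=G\sum_{j=1}^J\sigma^{-(J-j)}\bs_j,\qquad\bs_j\in\mathcal Q,
\]
where all $J$ symbols are intended for the selected mobile of the owning group. It is silent in the other slots.

\emph{Multicast.} For $j\in[J]$ and $r\in[M-1]$, the $(j,r)$-line through $a$ consists of $a$ and the $b-1$ patterns obtained by exchanging the entry $0$ of $a_j$ with one of its entries $r$. For each $(j,r)$ these lines partition the frame. After the $N$ slots, the transmitter multicasts to all mobiles the sum of $\bs_j$ over every $(j,r)$-line of every complete frame.

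\section{Throughput Analysis}\label{sec-analysis}

We first evaluate this scheme, then bound the rate of an arbitrary code, and finally determine the consequences for the multiplexing gain.

\subsection{Achievable Throughput}

\begin{lemma}\label{lem-scheme}
Let $P=2^{JL}$ with $L>0$. If $K\ge q^J$ and $(M-1)L\le B+\log K-3\log D$, then
\[
C(P)\ge(M-c/b)\log P-cJ\log D .
\]
\end{lemma}
\begin{IEEEproof}
We may assume $\sigma G^2\le1$, since otherwise $L=O(\log D)$ and the claim is trivial. Then $\|\bx\|\le2\sigma^{-J}/G\le\sqrt P$ and $\log|\mathcal Q|=ML-O(\log D)$.

A group tests at least $2^{B-1}K/D$ matrices, and each passes independently with probability $\sigma^{2(M-1)}$. The expected number that pass is at least $D$. Hence a slot is unusable with probability at most $q^Je^{-D}\le1/b$.

Fix a frame and the selected mobile of group $\nu$. Suppose that $|z|/\|\bh\|\le D$ in every slot that it uses. We show by induction on $j$ that it can decode $\bs_1,\ldots,\bs_j$ in any slot $a$ with $a_1(\nu_1)=\cdots=a_j(\nu_j)=0$, using at most $q^j$ slots.

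The $M-1$ lines of type $(j,r)$ through $a$ contain $q$ slots in total. All of them agree with $a$ in the first $j-1$ components. By induction, the mobile can cancel layers $1,\ldots,j-1$ in each, exactly, because it knows its channel. After rescaling, each such slot $a'$ gives $\bu_{\iota(\nu,a')}^\dagger\bs_j(a')$ with error at most
\[
3/G^2+2/G^2+D/G\le2D/G .
\]
The three terms come from the direction error, the lower layers and the noise.

The other slots on the $(j,r)$-line all have beam index $\iota(\nu,a)+r$ modulo $M$. Subtracting their observations from the projection of the multicast sum gives $\bu_{\iota(\nu,a)+r}^\dagger\bs_j(a)$. Slot $a$ itself gives the case $r=0$. The mobile now has all coordinates of $\bs_j(a)$ in an orthonormal basis, with total error at most $2qD/G<1/2$. Rounding recovers $\bs_j(a)$ and completes the induction.

In particular, the mobile decodes every layer of a slot that it owns. Channel magnitudes and noises are independent of the states, and $\Pr(|z|/\|\bh\|>D)\le D^{-2}$. The noise condition for an owned slot therefore fails with probability at most $q^J/D^2\le1/b$. These failures do not depend on the data and are independent across frames.

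Say mobile $k$ owns $(p_k+o(1))N$ usable slots, of which at most $(e_k+o(1))N$ fail. Then $\sum_kp_k\ge1-1/b$ and $\sum_ke_k\le1/b$. By the Gilbert--Varshamov bound, an outer code over $\mathcal Q^J$ corrects these errors at rate $(p_k-2e_k)J\log|\mathcal Q|-p_k$. The total is at least $(1-3/b)J\log|\mathcal Q|-1$ bits per slot.

Finally, there are at most $J(M-1)/b$ sums per slot, each of $O(L)$ bits. One antenna can multicast at rate $E\log(1+P|h|^2)\ge JL/2$, where $h\sim\mathcal{CN}(0,1)$. So the multicast lengthens the transmission by a factor $1+O(1/b)$.
\end{IEEEproof}

\begin{theorem}\label{thm-lower}
For all $K\ge2$, $B\ge1$ and $P>1$,
\begin{equation}\label{eq-lower}
C(P)\ge\log P+c_1\min\{\log P,S\}-c_2 .
\end{equation}
Moreover, for every integer $b\ge2$ with $\log b\le c_0\min\{\log K,\ S/\log P\}$,
\begin{equation}\label{eq-lower2}
C(P)\ge\Big(M-\frac cb-\frac{c\log b\,\log P}{S}\Big)\log P-c\log b .
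\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $W=B+\log K$, $J=\lceil M\log P/W\rceil$ and $L=\log P/J\le W/M$. Then
\[
\log D\le(J+1)\log(Mb)\le\Big(2+\frac{M\log P\,\log K}{S}\Big)\log(Mb).
\]
If $c_0$ is small enough, this is at most $(\log K)/(3M)$, and both hypotheses of Lemma \ref{lem-scheme} hold. Since $W^2\ge S$, we have $J\log D=O((1+\log^2P/S)\log b)$. This proves (\ref{eq-lower2}).

Now fix $b$ with $c/b\le1/4$, and then $\epsilon>0$ with $\epsilon\log b\le\min\{c_0,1/(4c)\}$. If $c_0\log K\ge\log b$, apply (\ref{eq-lower2}) at the power $P'$ given by $\log P'=\min\{\log P,\epsilon S\}$. This yields $C(P')\ge\frac32\log P'-O(1)$. Otherwise $K=O(1)$ and $S=O(B)$, and we apply (\ref{eq-zf}) with $\log P'=\min\{\log P,B\}$. In both cases Lemma \ref{lem-rs} gives (\ref{eq-lower}).
\end{IEEEproof}

\subsection{Preliminary Calculations for the Converse}

Let $P\ge4$, and put
\[
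n=\lceil\log P\rceil,\qquad\Lambda=\log(KnB),\qquad\Gamma=nK2^B .
\]
Consider any quantizers and any code with error probability at most $1/8$. Condition on all the feedback and the shared randomness. The codeword $\bx=(\bx_t)$ is then a function of the message tuple. The channels remain independent, and $\bh_{k,t}$ has a density $p_{k,t}$ with respect to $\gamma=\mathcal{CN}(0,\mathbf I_M)$. Let $\Gamma_t=\max_k\int p_{k,t}^2\,d\gamma$. For a quantization cell of probability $p$ the integral equals $1/p$, so averaging over the feedback gives
\begin{equation}\label{eq-chi}
E\int p_{k,t}^2\,d\gamma\le2^B,\qquad E\,\Gamma_t\le K2^B .
\end{equation}

Call a message tuple \emph{good} if $\sum_t\|\bx_t\|^2\le4NP$ and each mobile decodes correctly with conditional probability at least $1/2$. By three applications of Markov's inequality, there is a realization of the conditioning for which $\sum_t\Gamma_t\le4NK2^B$ and at least a quarter of the tuples are good. We fix it from now on. We will bound the number of good tuples by describing each one, in few bits, to a reader who knows the code and this realization.

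Call slot $t$ \emph{ordinary} if $\Gamma_t\le\Gamma$. At most $4N/n$ slots are not ordinary. The Jensen and Cauchy--Schwarz inequalities give
\[
E\|\bh_{k,t}\|^2\le4\ln Ee^{\|\bh_{k,t}\|^2/4}\le2\ln(2^M\Gamma_t).
\]
Set $\delta_t=K^{-1}(2\ln(2^M\Gamma_t))^{-1/2}<1$, so that
\begin{equation}\label{eq-delta}
E(1+\delta_t\|\bh_{k,t}\|)^2\le(1+1/K)^2 .
\end{equation}
We have $\log(1/\delta_t)=O(\Lambda)$ in each ordinary slot and, by concavity, on average over all slots.

The reader \emph{knows $\bx_t$ at level $\lambda$} if it has a ball of radius $\delta_t2^{\lambda/2}$ that contains $\bx_t$. By a covering argument, shrinking a known ball from radius $r$ to radius $r'$ costs $2M\log(r/r')+O(1)$ bits. We call this \emph{direct refinement}. It costs $M$ bits per level.

A \emph{profile} is an integer vector $\mu$ with $0\le\mu\le\mu^0$, where $\mu^0_t=n$ in ordinary slots and $\mu^0_t=0$ in the others. The description starts by giving $\bx$ at levels $\mu^0$. To do so, we send each integer $\lceil\|\bx_t\|2^{-n/2}\rceil$ with a prefix code of logarithmic length, and then refine directly. For a good tuple this costs $O(N\Lambda)$ bits.

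Let $\phi_j$ be the density of $\mathcal{CN}(0,2^j)$, and let $\psi_j=\phi_j-\phi_{j+1}$. Let $g_{k,w}(\bh,y)\in[0,1]$ be the probability that mobile $k$ outputs $w$ when its channel and output sequences are $\bh$ and $y$. Thus $\sum_wg_{k,w}\le1$. For integrable kernels $\xi=(\xi_t)$ on $\mathbb C$, define
\[
F_{k,w}(\bx;\xi)=E\int g_{k,w}(\bh,y)\prod_{t=1}^N\xi_t(y_t-\bh_t^\dagger\bx_t)\,dy ,
\]
where the expectation is over the channels of mobile $k$. This is linear in each $\xi_t$. When every $\xi_t$ equals $\phi_0$, it is the probability that the mobile outputs $w$.

\begin{definition}
Fix a good tuple with codeword $\bx$. A \emph{move over the profile $\mu$} is a triple $(k,T,m)$, where $k$ is a mobile, $T\subseteq[N]$, and $m$ is a profile with $m_t<\mu_t$ on $T$ and $m_t=\mu_t$ off $T$. Its \emph{value} is $F_{k,w_k}(\bx;\xi)$, with $\xi_t=\psi_{m_t}$ on $T$ and $\xi_t=\phi_{\mu_t}$ off $T$. The move is \emph{$s$-significant} if its value has magnitude at least
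\[
\tfrac12e^{-sN/K}(Kn)^{-|T|}.
\]
\end{definition}

A significant move records that the decoder responds to level $m_t$ of the signal in the slots of $T$. This property survives a coarsening of the profile.

\begin{lemma}\label{lem-extend}
Let $\mu'\le\mu$ be profiles. If $(k,T',m')$ is $s$-significant over $\mu'$, then there is an $(s+1)$-significant move $(k,T,m)$ over $\mu$ with $T\supseteq T'$ and $m=m'$ on $T'$. In particular, every mobile has a $1$-significant move over every profile.
\end{lemma}
\begin{IEEEproof}
For $t\notin T'$, substitute $\phi_{\mu'_t}=\phi_{\mu_t}+\sum_{\mu'_t\le j<\mu_t}\psi_j$. This writes the value of the given move as a sum of values of moves over $\mu$ that extend it. The weights $(Kn)^{-|T\setminus T'|}$ of these moves sum to at most $(1+1/K)^N\le e^{N/K}$, so one of them is $(s+1)$-significant. For the last claim, note that the empty move is $0$-significant over the zero profile, because the tuple is good.
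\end{IEEEproof}

To count the inputs to which a decoder can respond, we need kernels with more cancellation than $\psi_j$. Define $\alpha_i$, $\beta_i$ and $\eta_j$ by
\[
\sum_{i=0}^M\alpha_iz^i=\prod_{p=0}^{M-1}(1-2^{-p}z),\qquad
\sum_{i\ge0}\beta_iz^i=\prod_{p=1}^{M-1}(1-2^{-p}z)^{-1},\qquad
\eta_j=\sum_{i=0}^M\alpha_i\phi_{j+i}.
\]
The product of the two series is $1-z$, and the second converges for $|z|<2$. Therefore
\begin{equation}\label{eq-eta}
\psi_j=\sum_{i\ge0}\beta_i\eta_{j+i}\ \text{ in }L^1,\qquad\beta_i\ge0,\qquad\sum_i\beta_i2^{i/2}=O(1),\qquad\|\eta_j\|_1=O(1).
\end{equation}

\begin{lemma}\label{lem-count}
Fix a mobile $k$, profiles $\lambda\le\mu$, and for each $t$ a ball of radius $\delta_t2^{\lambda_t/2}$. Let $T$ be a set of ordinary slots, and let $\ell_t\ge0$ be integers for $t\in T$. Put $\xi_t=\eta_{\ell_t}$ on $T$ and $\xi_t=\phi_{\mu_t}$ off $T$. For each $t$ in $T_0=\{t\in T:\ell_t<\lambda_t\}$, tile $\mathbb C^M$ by cubes of side $2^{\ell_t/2}$.

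Consider the pairs consisting of a message $w$ and a choice of one cube for each $t\in T_0$, such that $|F_{k,w}(\bx;\xi)|\ge\theta$ for some $\bx$ lying in all the balls and the chosen cubes. For $\theta>0$, the number of such pairs is at most
\[
\theta^{-2}c^{|T|}e^{4N/K}\prod_{t\in T_0}\big(\Gamma\,2^{\lambda_t-\ell_t}\big).
\]
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app-count}.\end{IEEEproof}

Two features of this bound are essential. Each level costs one bit, where direct refinement costs $M$. Also, a slot outside $T$ costs only $O(1/K)$ bits.

\begin{lemma}\label{lem-move}
Let $(k,T,m)$ be $s$-significant over $\mu$, with $s\le\log K+2$. Suppose that the reader knows $\mu$ and $s$, and knows $\bx$ at levels $\lambda\le\mu$. Put $d_t=(\lambda_t-m_t)_+$. Then the move, the message $w_k$, and $\bx$ at levels $\min\{\lambda,m\}$ can be conveyed by a self-delimiting string of length at most
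\[
\sum_{t\in T}\min\{Md_t,\ d_t+B\}+O\big(\Lambda(|T|+N/K+1)\big).
\]
\end{lemma}
\begin{IEEEproof}
Write $H=\Lambda(|T|+N/K+1)$. The significance threshold $\theta$ satisfies $\log(1/\theta)=O(H)$. All slots of $T$ are ordinary, since $\mu_t>0$ there. The string has five parts.

1) Send $(k,T,m)$. The weights $(Kn)^{-|T|}$ of all pairs $(T,m)$ sum to at most $e^{N/K}$, so $O(H)$ bits suffice by Kraft's inequality.

2) In each slot of $T$ with $0<Md_t\le d_t+B$, refine directly to level $m_t$, at a cost of $Md_t+O(1)$ bits. Replace $\lambda_t$ by $m_t$ in these slots. Wherever $m_t<\lambda_t$ still holds, the minimum in the statement equals $d_t+B$.

3) Expand each $\psi_{m_t}$ by (\ref{eq-eta}). By the weighted pigeonhole principle, there are integers $i_t\ge0$, $t\in T$, such that the kernels $\xi$ of Lemma \ref{lem-count} with $\ell_t=m_t+i_t$ satisfy
\[
|F_{k,w_k}(\bx;\xi)|\ge\theta\,c^{-|T|}\,2^{\sum_ti_t/2}.
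\]
The left side is at most $\prod_t\|\xi_t\|_1\le c^{|T|}$. Hence $\sum_ti_t=O(H)$, and the $i_t$ can be sent in unary with $O(H)$ bits.

4) The reader can now form the list in Lemma \ref{lem-count} with threshold $\theta c^{-|T|}$. The true message and cubes are on this list. Sending their index costs at most $\sum_{t\in T_0}(d_t+B)+O(H)$ bits, and $m_t<\lambda_t$ on $T_0$.

5) In every slot of $T$, the reader now knows $\bx_t$ within radius $O(2^{\ell_t/2})$. This comes from the cube if $t\in T_0$, and from $\lambda_t\le\ell_t$ otherwise. Direct refinement to level $m_t$, where needed, costs $Mi_t+O(\Lambda)$ bits. The total for this part is $O(H)$.
\end{IEEEproof}

\subsection{Upper Bound for Arbitrary Codes}

\begin{theorem}\label{thm-upper}
For all $K\ge2$, $B\ge1$ and $P\ge4$,
\[
C(P)\le\log P+c\,(B+\log K+\log\log P)\log K .
\]
\end{theorem}
\begin{IEEEproof}
Let $R\ge2$ be an integer and let $I=\lceil\log K/\log R\rceil$. Only $R=2$ is needed here, but larger $R$ will be used later. For each good tuple we construct rounds $i=0,\ldots,I$ of moves, together with profiles $\mu^0\ge\mu^1\ge\cdots\ge\mu^{I+1}$.

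Given $\mu^i$, let $\mathcal F_i$ be the family of all $(I+1-i)$-significant moves over $\mu^i$. By Lemma \ref{lem-extend}, it contains a move of every mobile. For $i<I$, apply Lemma \ref{lem-comm} with $r=R^{i+1}$ to the vectors $m$ of these moves. Round $i$ consists of the resulting moves, of which there are at most $32R^{i+1}$. Round $I$ consists of one move of each mobile from $\mathcal F_I$. In both cases, $\mu^{i+1}$ is the coordinatewise minimum of the vectors $m$ in round $i$.

We claim that every move in $\mathcal F_i$ has $|T|\le N/R^i$. This is clear for $i=0$. For $i\ge1$, Lemma \ref{lem-extend} extends the move to a member of $\mathcal F_{i-1}$ that lies strictly below $\mu^i$ throughout $T$. By the choice of round $i-1$, there are fewer than $N/R^i$ such slots.

It follows that in each round
\begin{equation}\label{eq-touch}
\sum_{\text{moves of the round}}|T|\le32RN .
\end{equation}
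There are $O(RK)$ moves in all.

After the initial description, convey the moves by Lemma \ref{lem-move}, round by round and in any order within a round. One extra bit per move marks the end of a round. At the start of round $i$ the reader has computed $\mu^i$ and knows $\bx$ at levels $\mu^i$, so the lemma applies. After round $I$ it knows all $K$ messages. The total length is at most
\begin{equation}\label{eq-length}
\sum_{\text{moves}}\ \sum_{t\in T}\min\{Md_t,\ d_t+B\}+O(RN\Lambda\log K)+O(RK\Lambda).
\end{equation}
In each slot the depths $d_t$ sum to at most $n$. With $R=2$, (\ref{eq-touch}) therefore bounds the first term by $Nn+O(NB\log K)$.

Distinct good tuples have distinct descriptions, and at least a quarter of all tuples are good. Dividing by $N$ and letting $N\to\infty$ gives $C(P)\le n+O((B+\Lambda)\log K)$.
\end{IEEEproof}

The proof allows the transmitter to know all the feedback in advance. It also uses the finite feedback alphabet only through (\ref{eq-chi}). For example, if the transmitter has independent Gaussian MMSE estimates with error variance $\epsilon$ per entry, the first expectation in (\ref{eq-chi}) equals $\epsilon^{-2M}$. The theorem then holds with $B=\lceil2M\log(1/\epsilon)\rceil$. So for estimates of fixed quality, the collapse conjectured in \cite{LSW} persists for all populations with $\log K=o(\sqrt{\log P})$.

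Theorems \ref{thm-lower} and \ref{thm-upper}, together with (\ref{eq-perfect}), give the scaling law.

\begin{corollary}
For all $P$ above a constant depending on $M$, all $2\le K\le P$, and all $B\ge1$ with $B+\log K\ge\log\log P$,
\[
\boxed{\,C(P)=\log P+\Theta\big(\min\{\log P,\ (B+\log K)\log K\}\big).\,}
\]
\end{corollary}

\subsection{Multiplexing Gain}

We now let $B$ and $K$ vary with $P$. Conveying the moves of each round in random order sharpens the converse enough to bound the distance from the full multiplexing gain.

\begin{theorem}\label{thm-mux}
Let $P\to\infty$ and $K\to\infty$, with $K\le P$.
\begin{enumerate}
\item[(a)] $C(P)/\log P\to1$ if and only if $S/\log P\to0$.
\item[(b)] If $S/\log P\to\infty$, then $C(P)/\log P\to M$.
\item[(c)] If $\log K=o(\sqrt{\log P})$ and $K^{-B/((M-1)\log P)}\to\rho$, then
\[
M-c\rho\le\liminf\frac{C(P)}{\log P}\le\limsup\frac{C(P)}{\log P}\le M-(M-1)\rho .
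\]
\end{enumerate}
In particular, when $\log K=o(\sqrt{\log P})$, the multiplexing gain is $M$ if and only if $B\log K/\log P\to\infty$.
\end{theorem}
\begin{IEEEproof}
If $S=o(\log P)$, then also $\log K\log\log P=o(\log P)$. So (a) follows from (\ref{eq-lower}) and Theorem \ref{thm-upper}. For (b), let $b\to\infty$ sufficiently slowly in (\ref{eq-lower2}), and use (\ref{eq-perfect}). The case $\rho=0$ of (c) is contained in (b).

Now let $\rho>0$, and put $\kappa=\ln(1/\rho)$ and $A=B/(M-1)$. Then $A\ln K/\log P\to\kappa$. In the rest of the proof, terms that are $o(\log P)$ may depend on $\rho$ and $R$.

\emph{Lower bound.} We may assume $\rho<1/M$, since otherwise the bound is trivial. Take the largest $b$ with $q<1/\rho$. Then $b\ge2$ and $1/b\le M\rho$. Choose $\epsilon>0$ with $(1+\epsilon)\ln q<\kappa$, and put $J=\lceil(1+\epsilon)\log P/A\rceil$ and $L=\log P/J$. For large $P$ we have $q^J\le K$ and $(M-1)L\le B/(1+\epsilon)$. Since $\log^2K=o(\log P)$, we also have $\log D=o(B)$ and $J\log D=o(\log P)$. Lemma \ref{lem-scheme} gives the claim.

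\emph{Upper bound.} In (\ref{eq-length}), write
\[
\min\{Md,\ d+B\}=Md-(M-1)(d-A)_+ .
\]
Fix a good tuple, a round $i$ and a slot $t$, and order the moves of the round uniformly at random. Let $\Delta=\mu^i_t-\mu^{i+1}_t$. Let $\tau$ be the number of moves in the round with $t\in T$, and let $\tau(z)$ be the number of these with $m_t\le z$.

A move that lowers the level from $\lambda_t$ to $m_t$ is the first move with level at most $z$ exactly when $z\in[m_t,\lambda_t)$. Hence the sum of $(d_t-A)_+$ over the round is the measure of the set of $z<\mu^i_t$ for which the first move with level at most $z$ has level at most $z-A$. If $\Delta>A$, this gives
\[
E\sum(d_t-A)_+=\int_{\mu^{i+1}_t+A}^{\mu^i_t}\frac{\tau(z-A)}{\tau(z)}\,dz .
\]
The integral of $\ln(\tau(z)/\tau(z-A))$ over the same range telescopes to at most $A\ln\tau$. Since $x\ge\rho(1+\kappa+\ln x)$ for all $x>0$, we obtain
\begin{equation}\label{eq-save}
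E\sum(d_t-A)_+\ge\rho\big[(1+\kappa)(\Delta-A)-A\ln(1+\tau)\big].
\end{equation}
This also holds when $\Delta\le A$, because the right side is then nonpositive.

Sum (\ref{eq-save}) over slots and rounds. The values of $\Delta$ sum to at most $Nn$, and $\rho(1+\kappa)\le1$. By (\ref{eq-touch}) and concavity, the average of $\ln(1+\tau)$ over slots is at most $\ln(33R)$. So for some ordering, the first term of (\ref{eq-length}) is at most
\[
Nn\big[M-(M-1)\rho(1+\kappa)\big]+(M-1)\rho N(I+1)A\big[1+\kappa+\ln(33R)\big].
\]
For fixed $R$, as $P\to\infty$, we have $(I+1)A/n\to\kappa/\ln R$ and $R\Lambda\log K=o(n)$. Therefore
\[
\limsup\frac{C(P)}{\log P}\le M-(M-1)\rho(1+\kappa)+(M-1)\rho\kappa\,\frac{1+\kappa+\ln(33R)}{\ln R}.
\]
Letting $R\to\infty$ proves (c). The final statement follows by passing to subsequences on which $\rho$ exists.
\end{IEEEproof}

\section{Performance Comparison}\label{sec-compare}

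The table lists conditions under which each technique reaches the full multiplexing gain. The second and third techniques also use SINR feedback.

\begin{center}
\begin{tabular}{ll}
\hline
Technique & Condition\\
\hline
Zero-forcing with $K=M$ \cite{Jindal} & $B\approx(M-1)\log P$\\
Random beamforming \cite{SH,NZH} & $\log K\approx(M-1)\log P$\\
Zero-forcing with user selection \cite{YJG} & $B+\log K\approx(M-1)\log P$\\
Layered transmission, $K\to\infty$ & $(B+\log K)\log K\gg\log P$\\
\hline
\end{tabular}
\end{center}

The first three techniques need directions accurate enough to push the interference down to the noise floor. A large population helps them only by supplying mobiles that happen to be well quantized, which gives the term $B+\log K$. Layered transmission uses the population a second time, to stack order $\log K$ layers of that accuracy. Theorem \ref{thm-upper} shows that no quantizer or code improves on the order of the resulting product.

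For a fixed $B$, the transition from multiplexing gain one to multiplexing gain $M$ takes place at $\log K$ of order $\sqrt{\log P}$. For smaller populations, Theorem \ref{thm-mux}(c) shows that squaring $K$ and halving $B$ leaves the shortfall from $M$ unchanged up to a constant factor.

\section{Conclusions}\label{sec-conc}

The capacity gained from finite rate feedback in a MIMO downlink has order $(B+\log K)\log K$, until it saturates at order $\log P$. The additive tradeoff between feedback bits and users is thus a property of the earlier schemes, and the channel itself permits much more.

Several questions remain. The constants in the scaling law are not determined. In the window where $\log K$ is of order $\sqrt{\log P}$ and $B=O(\sqrt{\log P})$, the multiplexing gain exceeds one, but we have not shown that it always stays below $M$. The scheme waits for matching slots and has enormous delay, so it establishes a capacity result and is not a practical design. It applies to fading blocks of any length, whereas the converse is proved for blocks of one channel use. Finally, the converse assumes that each feedback index describes the current channel only. It does not cover mobiles that pool their feedback bits across slots or feed back channel outputs.

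\appendices

\section{Proof of Lemma \ref{lem-rs}}\label{app-rs}

By monotonicity we may assume $P\ge2P'$. Use a reliable code of power $P'$ in many independent blocks. On the first antenna, add a Gaussian codeword of power $P-P'$ that spans all the blocks.

Let $p_t$ be the conditional power of the original code in slot $t$, given the feedback and shared randomness. Given these and its own channels, a mobile sees interference plus noise with second moment at most $(1+\|\bh\|^2)(1+p_t)$. Independent Gaussian inputs achieve at least the rate that they would achieve against Gaussian noise of this power. By Jensen's inequality, every mobile can decode the added codeword at any rate below
\[
\log(P-P')+E\log|h_1|^2-E\log(1+\|\bh\|^2)-\log(1+P')=\log(P/P')-O(1),
\]
where $h_1$ is the first entry of $\bh$. Each mobile cancels this codeword and then decodes the original code. An outer code removes the remaining block errors at negligible cost. The added message is assigned to any one mobile.

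\section{Proof of Lemma \ref{lem-count}}\label{app-count}

The proof is an almost-orthogonality argument of the kind used by C\'ordoba \cite{Cordoba} for the Kakeya maximal function and by Falconer \cite{Falconer} for exceptional projections.

\emph{A single slot.} Let $\ell<\lambda$, $v=2^\ell$ and $V=2^{\lambda+M+2}$. We claim that if $\|\bx\|^2,\|\bx'\|^2\le2^\lambda$, then
\begin{equation}\label{eq-kernel}
\left|\iint\eta_\ell(y-\bh^\dagger\bx)\,\eta_\ell(y-\bh^\dagger\bx')\,e^{|y|^2/V}dy\,d\gamma(\bh)\right|
\le\frac cv\Big(1+\frac{\|\bx-\bx'\|^2}{v}\Big)^{-M-1}.
\end{equation}
For $a,a'\in[v,2^Mv]$, let $Y=\bh^\dagger\bx+Z$ and $Y'=\bh^\dagger\bx'+Z'$, where $\bh\sim\gamma$, $Z\sim\mathcal{CN}(0,a)$ and $Z'\sim\mathcal{CN}(0,a')$ are independent. Both $Y$ and $Y'$ have variance at most $V/2$. Let $\Sigma$ be their covariance matrix, $f$ their joint density, and $\zeta$ the variance of $Y-Y'$. Then
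\[
\zeta=a+a'+\|\bx-\bx'\|^2,\qquad\det\Sigma=(a+\|\bx\|^2)(a'+\|\bx'\|^2)-|\bx^\dagger\bx'|^2 .
\]
Also $\det\Sigma=\mathrm{Var}(Y)\,\mathrm{Var}(Y'|Y)\le V\zeta/2$. Since $f(y,y)=(\pi^2\det\Sigma)^{-1}e^{-\zeta|y|^2/\det\Sigma}$,
\[
\Phi(a,a')\triangleq\int f(y,y)e^{|y|^2/V}dy=\frac1{\pi(\zeta-\det\Sigma/V)} .
\]
For fixed $a'$, the quantity $\zeta-\det\Sigma/V$ is affine in $a$, with slope in $[1/2,1]$. It is at least $(v+\|\bx-\bx'\|^2)/2$. So on $[v,2^Mv]$, the function $\Phi(\cdot,a')$ differs from its Taylor polynomial of degree $M-1$ at $v$ by at most $cv^M(v+\|\bx-\bx'\|^2)^{-M-1}$.

The integral in (\ref{eq-kernel}) equals $\sum_{i,i'}\alpha_i\alpha_{i'}\Phi(2^iv,2^{i'}v)$. The Taylor polynomials cancel in this sum, because $\sum_i\alpha_i2^{ip}=0$ for $p=0,\ldots,M-1$. This proves (\ref{eq-kernel}).

\emph{The slots in $T_0$.} Translate each $y_t$ by $\bh_t^\dagger$ times the center of the $t$th ball. This preserves $\sum_wg_{k,w}\le1$, so we may assume that all the balls are centered at zero. Choose one witness $\bx$ for each pair being counted, and let $\mathcal X_w$ be the set of witnesses with message $w$.

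Put $V_t=2^{\lambda_t+M+2}$, and write $\omega=(\bh_t,y_t)_{t\notin T_0}$. In the Hilbert space $L^2(\prod_{t\in T_0}d\gamma(\bh_t)\,dy_t)$, define
\[
u_\bx=\prod_{t\in T_0}\eta_{\ell_t}(y_t-\bh_t^\dagger\bx_t)\,e^{|y_t|^2/(2V_t)},\qquad
f_{w,\omega}=g_{k,w}(\bh,y)\prod_{t\in T_0}p_{k,t}(\bh_t)\,e^{-|y_t|^2/(2V_t)} .
\]
The inner product $\langle u_\bx,u_{\bx'}\rangle$ is a product of integrals of the form (\ref{eq-kernel}). Distinct members of $\mathcal X_w$ lie in distinct products of cubes, and $\sum_{j\in\mathbb Z^{2M}}(1+\|j\|^2)^{-M-1}$ is finite. Therefore every absolute row sum of the Gram matrix of $\{u_\bx:\bx\in\mathcal X_w\}$ is at most $\prod_{t\in T_0}(c\,2^{-\ell_t})$. The same bound holds for its largest eigenvalue.

Since $\sum_wg_{k,w}^2\le1$ and the slots of $T_0$ are ordinary, we also have $\sum_w\|f_{w,\omega}\|^2\le\prod_{t\in T_0}(\pi V_t\Gamma)$. Thus, for every $\omega$,
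\begin{equation}\label{eq-bessel}
\sum_w\sum_{\bx\in\mathcal X_w}|\langle f_{w,\omega},u_\bx\rangle|^2\le\prod_{t\in T_0}\big(c\,\Gamma\,2^{\lambda_t-\ell_t}\big).
\end{equation}

\emph{The other slots.} For $t\notin T_0$, let $\xi_t^*(\bh,y)$ be the supremum of $|\xi_t(y-\bh^\dagger\bx)|$ over $\bx$ in the $t$th ball. Integration in polar coordinates gives, for $r\ge0$,
\[
\int\sup_{|z|\le r2^{j/2}}\phi_j(y-z)\,dy=1+\sqrt\pi\,r+r^2\le(1+r)^2 .
\]
Every $\phi_j$ that occurs in $\xi_t$ has $j\ge\lambda_t$, so we may take $r=\delta_t\|\bh\|$. By (\ref{eq-delta}), $E\int\xi^*_t\,dy$ is at most $(1+1/K)^2$ for $t\notin T$, and at most $c$ for $t\in T\setminus T_0$. Hence the measure
\[
dQ(\omega)=\prod_{t\notin T_0}\xi_t^*(\bh_t,y_t)\,p_{k,t}(\bh_t)\,d\gamma(\bh_t)\,dy_t
\]
has total mass $|Q|\le c^{|T|}e^{2N/K}$. It does not depend on the witness.

For every witness, the Cauchy--Schwarz inequality gives
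\[
\theta^2\le|F_{k,w}(\bx;\xi)|^2\le\Big(\int|\langle f_{w,\omega},u_\bx\rangle|\,dQ\Big)^2\le|Q|\int|\langle f_{w,\omega},u_\bx\rangle|^2\,dQ .
\]
Summing over all witnesses and applying (\ref{eq-bessel}) proves the lemma.

\end{document}
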